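\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\HH{{\mathscr H}}
\def\GG{{\mathscr G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Neumann-Poincar\'e operator on random quasicircles]{Absolute continuity of the Neumann-Poincar\'e spectrum on random quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Neumann-Poincar\'e operator is studied on the energy space of planar curves which are rough everywhere and on arbitrarily small scales. The curves are quasicircles whose Beltrami coefficients are chosen independently on the tiles of a hyperbolic tessellation. We prove that the spectrum is almost surely purely absolutely continuous, with no restriction on the strength of the disorder or on the part of the spectrum considered. Thus plasmons do not undergo Anderson localization on these random fractal boundaries. The proof combines resonant tunneling between scales with the subharmonicity available in two dimensions.
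\end{abstract}
\maketitle

\section{Introduction}
Poincar\'e proposed to study a closed curve $\Gamma$ by comparing the energies that a single layer potential carries on its two sides. The self-adjoint operator $K$ representing the difference of the two energies is a realization of the Neumann-Poincar\'e operator; see Khavinson, Putinar and Shapiro \cite{KPS} for smooth boundaries and Perfekt and Putinar \cite{PP14} for Lipschitz boundaries. Its eigenvalues are the Fredholm eigenvalues of Ahlfors \cite{Ahl} and Schiffer \cite{Sch}, and its eigenfunctions are the surface plasmons of a body bounded by $\Gamma$.

For a smooth curve $K$ is compact. The effect of a corner is by now well understood. The bounds of \cite{PP14} were followed by the determination of the essential spectrum \cite{PP17, BZ}, by the spectral resolution for a lens \cite{KLY}, and by Perfekt's theorem \cite{Per} that a corner creates an interval of absolutely continuous spectrum and no singular continuous spectrum. Embedded eigenvalues may remain \cite{LS}. The essential spectrum has also been studied for locally dilation invariant boundaries \cite{CHPV}, self-similar chains \cite{Ruiz} and cusps \cite{Jung}. In these planar examples the singularities are isolated, and each is analyzed through a model with a dilation or translation symmetry.

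The natural scope of the theory is much wider. The argument of Ahlfors gives $\|K\|<1$ for every quasicircle, and layer potentials are available in this generality \cite{CHRT}. A typical quasicircle, however, is singular everywhere. To our knowledge the spectral type of $K$ has not been determined for any curve on which compactness fails near every point. It is not even clear what to expect. A corner carries energy off to small scales, which suggests continuous spectrum. An irregular curve scatters that energy at every scale, and in a disordered medium such scattering commonly leads to Anderson localization, that is, to a dense set of eigenvalues. Localized plasmons have been observed on fractal metal clusters \cite{Tsai}, and the competition between the two effects is much discussed in the physics literature \cite{SFB}.

We settle the question for a class of random quasicircles whose law is invariant under a cocompact group of changes of scale and position. Let $G$ be a torsion-free cocompact Fuchsian group acting on the unit disk $\D$, with closed Dirichlet polygon $Q$ centered at $0$. Fix $\nu_0,\nu_1,\nu_2,\ldots\in L^\infty(Q)$ with
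\begin{equation*}
\sum_{j\geq0}\|\nu_j\|_\infty\leq k<1.
\end{equation*}
We assume that there is a set $B\subset Q$ of positive area such that the $\nu_j$, $j\geq1$, vanish outside $B$ and their real linear span is weak-$*$ dense in $L^\infty(B)$. For example, one may take small real and imaginary multiples of the monomials $x_1^ax_2^b$, restricted to $B$. Let $\omega=(\omega_{g,j})_{g\in G,\,j\geq1}$ be independent random variables, where $\omega_{g,j}$ has a positive continuous density $\varrho_j$ on $(-1,1)$. Define $\mu_\omega$ by $\mu_\omega=0$ outside $\D$ and
\begin{equation}\label{eq:model}
(\mu_\omega\circ g)\,\frac{\overline{g'}}{g'}=\nu_0+\sum_{j\geq1}\omega_{g,j}\nu_j\quad\text{on }Q,\qquad g\in G.
\end{equation}
Let $w_\omega$ be a quasiconformal homeomorphism of $\C$ with Beltrami coefficient $\mu_\omega$, and let $K_\omega$ be the Neumann-Poincar\'e operator of $\Gamma_\omega=w_\omega(\partial\D)$. Each tile $gQ$ distorts the curve independently, at its own position and scale. The resulting curve is a random perturbation of a circle if $\nu_0=0$, and of a quasi-Fuchsian limit set in general. It has no smooth subarc (Remark \ref{rem:rough}). Beltrami coefficients which are independent on Euclidean squares have been studied in \cite{ARST, IM}.

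{
\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
Almost surely, the spectrum of $K_\omega$ is purely absolutely continuous. It coincides almost surely with a non-random subset of $[-k,k]$, symmetric about the origin. If $\nu_0=0$, this set is an interval $[-\rho,\rho]$ with $\rho>0$.
\end{theorem}
\addtocounter{theorem}{-1}
}

The constant $k$ may be arbitrarily close to $1$, the densities $\varrho_j$ may be arbitrarily concentrated, and neither the spectral edges nor the point $0$ are excluded.

The mechanism is the resonant delocalization discovered by Aizenman and Warzel for random Schr\"odinger operators on trees \cite{AW13, AW16}, and recently carried over to a hyperbolic lattice by Becker and Oltman \cite{BO}. It operates when the tunneling amplitudes to distant sites fail to be summable. For Schr\"odinger operators this happens only in part of the phase diagram. In our problem the amplitudes are values of a holomorphic differential, and subharmonicity prevents them from ever being summable. Since there is no tree structure, and since a change of shape is neither monotone nor of finite rank, we give an independent argument for each step. The totality assumption on the $\nu_j$ takes the place of monotonicity.

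The paper is arranged as follows. Section \ref{sec:prelim} transplants the problem to the disk. In Section \ref{sec:res} we show that singular spectrum can occur only if the resolvent, at a fixed real value of the spectral parameter, acquires a pole when one coordinate of $\omega$ is tuned. Section \ref{sec:bounds} shows that the state responsible for the pole has a definite size and spreads over the whole curve. In Section \ref{sec:ac} we prove that the sum of its tunneling amplitudes would have to be both finite and infinite.

\section{Preliminaries}\label{sec:prelim}
Let $\Gamma\subset\C$ be a quasicircle with interior $\Omega$ and exterior $\Omega_e$. Denote by $\mathfrak S$ the space of functions $u\in W^{1,2}_{\rm loc}(\C)$, modulo constants, which are harmonic off $\Gamma$ and have finite energy $\|u\|^2_{\mathfrak S}=\int_\C|\nabla u|^2$. The {\it Neumann-Poincar\'e operator} of $\Gamma$ is the self-adjoint operator on $\mathfrak S$ given by
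\begin{equation*}
\langle Ku,u\rangle_{\mathfrak S}=\int_{\Omega_e}|\nabla u|^2-\int_{\Omega}|\nabla u|^2.
\end{equation*}
For a Lipschitz curve $\mathfrak S$ is the space of single layer potentials, and $K$ is the angle operator shown in \cite[Section 3]{PP14} to be similar to the adjoint boundary double layer potential on $H^{-1/2}_0(\Gamma)$.

We refer to \cite{AIM} for the standard properties of quasiconformal maps. The subscript $\omega$ will often be dropped. The letters $c$ and $C$ denote positive constants independent of $\omega$, of $g\in G$ and, until Section \ref{sec:ac}, of the spectral parameter. On $L^2=L^2(\D;\C^2)$ we use both the bilinear pairing $(\xi,\xi')=\int\xi\cdot\xi'$ and the inner product $\langle\xi,\xi'\rangle=(\xi,\overline{\xi'})$. We write $v\otimes v'$ for the operator $\xi\mapsto(v',\xi)v$, $\chi_S$ for multiplication by the characteristic function of $S$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

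For $\xi=\nabla u$ put
\begin{equation*}
\xi^+=\frac{\partial u-\bar\mu\,\bar\partial u}{1-|\mu|^2},\qquad \xi^-=\frac{\bar\partial u-\mu\,\partial u}{1-|\mu|^2},
\end{equation*}
and define the real symmetric matrix $A=A_\omega$ by
\begin{equation}\label{eq:A}
A\xi\cdot\xi=4(1-|\mu|^2)\,\xi^+\xi^-.
\end{equation}
Then $\det A=1$ and $\Lambda^{-1}\leq A\leq\Lambda$, where $\Lambda=(1+k)/(1-k)$, and $\int A\xi\cdot\bar\xi$ is the Dirichlet integral pulled back by any quasiconformal map with coefficient $\mu$. A gradient $\xi$ with $\operatorname{div}A_\omega\xi=0$ will be called an {\it $\omega$-harmonic field}.

Let $F=F_\omega$ be a quasiconformal self-map of $\D$ with coefficient $\mu_\omega$ and $F(0)=0$, and write $\zeta=F(x)$. Harmonic fields have the form $\xi=\nabla(h\circ F)$ with $h$ harmonic, and
\begin{equation}\label{eq:pm}
\xi^+=(\partial h\circ F)\,\partial F,\qquad\xi^-=(\bar\partial h\circ F)\,\overline{\partial F}.
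\end{equation}
On a connected open set, therefore, each of $\xi^\pm$ either vanishes identically or is non-zero almost everywhere.

Let $d_\omega$ and $m_\omega$ be the pull-backs by $F$ of hyperbolic distance and area. The hyperbolic length of a harmonic field is given by
\begin{equation}\label{eq:length}
|\xi|_\omega^2=\tfrac12(1-|\zeta|^2)^2\left(|\partial h(\zeta)|^2+|\bar\partial h(\zeta)|^2\right),
\end{equation}
and $\int_S|\xi|^2_\omega\,dm_\omega=\int_SA\xi\cdot\bar\xi$. The group $G$ acts on configurations by $(g\omega)_{g'}=\omega_{g^{-1}g'}$, preserving their law $\PP$. It acts unitarily on $L^2$, whose elements we regard as one-forms. All our constructions are covariant under these actions. For instance, $g$ is an isometry from $d_\omega$ to $d_{g\omega}$.

Fix an open disk $U$ with $Q\subset U\Subset\D$, and abbreviate $\chi_g=\chi_{gU}$. The identity of $G$ is denoted by $e$. The maps $F_\omega^{\pm1}$ are uniformly continuous in the hyperbolic metric, with a modulus depending only on $k$. Hence, with respect to $d_\omega$, the set $gU$ has diameter at most $C$ and contains the $c$-neighborhood of $gQ$, and $gQ$ contains a disk of radius $c$. Moreover, a $d_\omega$-disk of given radius about $0$ meets only tiles from a finite list independent of $\omega$.

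Let $\GG\subset L^2$ and $\GG_0\subset\GG$ consist of the gradients of functions in $W^{1,2}(\D)$ and $W^{1,2}_0(\D)$, respectively. Then $\GG=\GG_0\oplus\HH$, where $\HH$ consists of gradients of ordinary harmonic functions. Let $P$ be the orthogonal projection of $L^2$ onto $\HH$. For $f\in\HH$ let $Jf$ be the unique $\omega$-harmonic field in $f+\GG_0$, and set
\begin{equation*}
H=H_\omega=J^*AJ=PAJ:\HH\to\HH.
\end{equation*}
By the Dirichlet principle, $\Lambda^{-1}\leq H\leq\Lambda$. The next statement is the classical symmetry of the Fredholm spectrum together with the inequality of Ahlfors, in the form we need.

\begin{proposition}\label{prop:H}
$K_\omega$ is unitarily equivalent to $(I-H_\omega)(I+H_\omega)^{-1}$, and also to $-K_\omega$. In particular $\|K_\omega\|\leq k$.
\end{proposition}
\begin{proof}
If $u\in\mathfrak S$, then $u\circ w$ is harmonic outside $\overline\D$ and its gradient is $\omega$-harmonic in $\D$. Let $f\in\HH$ be the gradient of the harmonic function in $\D$ with the same trace. The map $u\mapsto f$ is a bijection, and the exterior and interior energies of $u$ are $\|f\|^2$ and $\langle Hf,f\rangle$. Thus $u\mapsto(I+H)^{1/2}f$ is the required unitary map.

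Let $*$ denote rotation of vectors by a right angle. It commutes with $P$, and $A{*}A=*$. Hence ${*}AJf$ is a harmonic field with projection ${*}Hf$, so that $J{*}H={*}AJ$. Applying $PA$ gives $H{*}H=*$. Therefore $H$ is unitarily equivalent to $H^{-1}$.
\end{proof}

Write $\partial_j=\partial/\partial\omega_{e,j}$. Differentiating \eqref{eq:A} with $\xi$ fixed and polarizing, we obtain a version of Schiffer's variational formula,
\begin{equation}\label{eq:var}
[\xi,\xi']_j:=((\partial_jA)\xi,\xi')=-4\int_B\left(\nu_j\,\xi^+\xi'^+ +\bar\nu_j\,\xi^-\xi'^-\right).
\end{equation}

\begin{lemma}\label{lem:total}
Let $\xi,\xi'\in L^2(U)$ be $\omega$-harmonic fields. If $[\xi,\xi']_j=0$ for every $j\geq1$, then $\xi^+\xi'^+=\xi^-\xi'^-=0$ in $U$. In particular, $[\xi,\xi]_j=0$ for all $j$ only if $\xi=0$. If $\xi\neq0$ and all the numbers $[\xi,\xi]_j$ are real, then neither $\xi^+$ nor $\xi^-$ vanishes identically.
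\end{lemma}
\begin{proof}
By weak-$*$ density, each hypothesis persists when $\nu_j$ is replaced in \eqref{eq:var} by any $\nu\in L^\infty(B)$. Using both $\nu$ and $i\nu$, we find in the first case that the two products vanish on $B$, and in the last case that $(\xi^-)^2=\overline{(\xi^+)^2}$ on $B$. Now apply \eqref{eq:pm}.
\end{proof}

We turn to the resolvent. For $\im z>0$ and $v\in L^2$, let $R(z)v$ be the unique $\xi\in\GG$ such that $A\xi-zP\xi-v\perp\GG$. Splitting $\GG=\GG_0+J\HH$, we find that
\begin{equation}\label{eq:R}
R(z)=R_0+J(H-z)^{-1}J^*,
\end{equation}
where $R_0v\in\GG_0$ solves the Dirichlet problem $AR_0v-v\perp\GG_0$. The operator $R_0$ is self-adjoint, $\|R_0\|\leq\Lambda$, and $R(z)$ is symmetric for the bilinear pairing. Furthermore,
\begin{equation}\label{eq:div}
\operatorname{div}(AR(z)v-v)=0\quad\text{in }\D.
\end{equation}
Two localizations of $R$ will be used,
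\begin{equation*}
M_{gg'}(z)=\chi_gR(z)\chi_{g'},\qquad\Phi_g(z)=PR(z)\chi_g=(H-z)^{-1}J^*\chi_g.
\end{equation*}
We regard $M=M_{ee}$ as an operator on $L^2(U)$.

By \eqref{eq:length} and the boundedness of point evaluations on the Bergman space, $\sum_n|Jf_n|^2_\omega\leq C$ for any orthonormal basis $(f_n)$ of $\HH$. Hence $\|\chi_gJ\|_2\leq C$. Recall that if $H$ is self-adjoint and $D_1,D_2$ are Hilbert-Schmidt, then $D_1(H-E-i\eta)^{-1}D_2$ converges in Hilbert-Schmidt norm as $\eta\downarrow0$, for almost every $E\in\R$ \cite[Section 6.1]{Yaf}. The set of $E$ for which the norm of the limit exceeds $r$ has measure at most $C\|D_1\|_2\|D_2\|_2/r$ \cite[Section 3]{AENSS}. Consequently, the boundary values $M_{gg'}(E+i0)$ exist in norm for almost every $E$, they differ from $\chi_gR_0\chi_{g'}$ by compact operators, and
\begin{equation}\label{eq:weak}
\int_{1/\Lambda}^{\Lambda}\log^2\left(1+\|M_{gg'}(E+i0)\|\right)dE\leq C.
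\end{equation}
We call $E$ {\it regular} if all these boundary values exist at $E$ for almost every $\omega$. By Fubini's theorem almost every $E$ is regular.

Suppose finally that $\omega'$ differs from $\omega$ only at the site $e$, so that $\Delta=A'-A$ is supported in $Q$. We have $R-R'=R\Delta R'=R'\Delta R$, and likewise for $R_0$. It follows that
\begin{equation}\label{eq:krein}
\begin{gathered}
(I+M\Delta)^{-1}=I-M'\Delta,\qquad M'=(I+M\Delta)^{-1}M,\\
\Phi_g'=\Phi_g-\Phi_e\,\Delta(I+M\Delta)^{-1}M_{eg},
\end{gathered}
\end{equation}
and that $I+\chi_eR_0\chi_e\Delta$ is invertible. Since $J'-J$ takes values in $\GG_0$, we also have
\begin{equation}\label{eq:diff}
H'-H=J^*\Delta J'.
\end{equation}

\section{The resonances}\label{sec:res}
The purpose of this section is to pass from the singular spectrum of $H_\omega$ to an event at a fixed value of the spectral parameter. For rank one perturbations this is the role of spectral averaging in the theory of Simon and Wolff \cite{SW}.

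For a Borel set $I\subset\R$ let
\begin{equation*}
\Sigma_\omega(I)=\chi_eJ\,1_I(H)J^*\chi_e,\qquad\tau_\omega(I)=\Tr\Sigma_\omega(I).
\end{equation*}
Since $\chi_eJ$ is injective, the finite measure $\tau_\omega$ has the same null sets as the spectral measure of $H_\omega$. Let $I_n(E)$ be the dyadic interval of length $2^{-n}$ containing $E$. By martingale convergence the operators
\begin{equation*}
W_n(\omega,E)=\frac{\Sigma_\omega(I_n(E))}{\tau_\omega(I_n(E))}
\end{equation*}
converge in trace norm for $\tau_\omega$-almost every $E$. The limit $W$ is real and symmetric, it has trace one, and its range consists of $\omega$-harmonic fields on $U$. By Lemma \ref{lem:total} there is a $j$ such that $W(\partial_jA)W\neq0$. We then say that $E$ is {\it $j$-active}, and we denote by $\tau^j_\omega$ the restriction of $\tau_\omega$ to the $j$-active points. Thus $\tau_\omega\leq\sum_j\tau^j_\omega$.

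The inequality \eqref{eq:pair} in the next proof is akin to the two-weight condition used by Liaw and Treil \cite{LT} for perturbations of finite rank.

\begin{lemma}\label{lem:average}
Fix all coordinates of $\omega$ except $t=\omega_{e,j}$. Then the measure $\int_{-1}^1\tau^j_t\,dt$ is absolutely continuous.
\end{lemma}
\begin{proof}
Let $I$ be an interval. Subtracting its midpoint from both operators, we see that $\|1_I(H_t)(H_{t'}-H_t)1_I(H_{t'})\|\leq|I|$. Since $\|\chi_eJ1_I(H)\|^2\leq\tau(I)$, formula \eqref{eq:diff} yields
\begin{equation}\label{eq:pair}
\|\Sigma_t(I)(A_{t'}-A_t)\Sigma_{t'}(I)\|\leq|I|\sqrt{\tau_t(I)\tau_{t'}(I)}.
\end{equation}

The set of $j$-active pairs $(t,E)$ is covered by countably many Borel sets $\mathcal A$, for each of which there are $\varepsilon>0$ and $n_0$ such that
\begin{equation*}
\left\|W_n(t,E)\,\frac{A_{t'}-A_t}{t'-t}\,W_n(t',E')\right\|\geq\varepsilon
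\end{equation*}
whenever $(t,E),(t',E')\in\mathcal A$, $t\neq t'$ and $n\geq n_0$. Indeed, $t\mapsto A_t\in L^\infty$ is continuously differentiable. It therefore suffices to confine $t$ to a short rational interval, and all the $W_n$, $n\geq n_0$, to a small ball from a countable base of the trace class.

Fix such a set and a dyadic interval $I$ with $|I|\leq2^{-n_0}$. The bounded function $h(t)=\tau_t\{E\in I:(t,E)\in\mathcal A\}$ satisfies, by \eqref{eq:pair},
\begin{equation*}
h(t)h(t')\leq\frac{|I|^2}{\varepsilon^2(t-t')^2}.
\end{equation*}
If $b=\sup h>0$, choose $t'$ with $h(t')\geq b/2$. Then
\begin{equation*}
\int h\,dt\leq\int_\R\min\left(b,\frac{2|I|^2}{b\,\varepsilon^2t^2}\right)dt\leq\frac{6|I|}{\varepsilon}.
\end{equation*}
The contribution of $\mathcal A$ to the averaged measure thus has a bounded density.
\end{proof}

Let $s=(s_l)_{l\geq1}$ be an independent copy of $\omega_e$, and let $\omega^s$ be obtained from $\omega$ by replacing $\omega_e$ with $s$. Note that $\omega^s$ again has law $\PP$. With $M$ belonging to $\omega$, put
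\begin{equation*}
\Delta(s)=A_{\omega^s}-A_\omega,\qquad T(s)=I+M(E+i0)\Delta(s).
\end{equation*}
The operator $T(s)$ is a compact perturbation of an invertible operator, and it is real analytic in any finite number of the coordinates. If $E$ is regular, then $T(s)$ is almost surely invertible, by passing to the limit in \eqref{eq:krein}.

Given $j$, write $s=(t,s')$, where $t=s_j$. We call $t_*\in(-1,1)$ a {\it resonance} if $T(t_*,s')$ is not invertible, and we let $\mathcal O=\mathcal O(E,j)$ be the event, depending on $(\omega,s')$, that a resonance exists. For regular $E$ the resonances are almost surely isolated, by the analytic Fredholm theorem.

\begin{proposition}\label{prop:reduce}
Suppose that $H_\omega$ has singular spectrum with positive probability. Then there is a $j$ such that $\PP(\mathcal O(E,j))>0$ for a set of $E\in[\Lambda^{-1},\Lambda]$ of positive Lebesgue measure.
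\end{proposition}
\begin{proof}
For some $j$ the singular part of $\tau^j_{\omega^s}$ is non-zero with positive probability. Integrate this singular part over $t$. The resulting measure is non-zero for a set of $(\omega,s')$ of positive probability, and it is absolutely continuous by Lemma \ref{lem:average}.

At almost every $E$ with respect to the singular part of $\tau_{\omega^s}$ we have $2^n\tau_{\omega^s}(I_n(E))\to\infty$ and $W_n\to W\neq0$. Let $M^s$ be the operator $M$ of the configuration $\omega^s$. Since
$$\im M^s(E+i2^{-n})\geq2^{n-1}\Sigma_{\omega^s}(I_n(E)),$$
the norm of $M^s(E+i\eta)$ is unbounded at such an $E$. By \eqref{eq:krein}, either $M(E+i0)$ does not exist or $T(s)$ is not invertible. The first alternative confines $E$ to a Lebesgue null set which does not depend on $t$. The averaged measure is therefore carried by those $E$ for which a resonance exists, and Fubini's theorem completes the proof.
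\end{proof}

Next we show that a typical resonance is a simple pole of rank one, and that it is felt by any harmonic field prescribed in advance.

\begin{lemma}\label{lem:generic}
Fix $E$, $j$ and $\omega$ such that $M=M(E+i0)$ exists and $T(s)$ is invertible for almost every $s$. Let $\phi\in L^2(U)$ be a non-zero $\omega$-harmonic field. Then the following holds for almost every $s'$ and every resonance $t_*$. The kernel of $T(t_*,s')$ is spanned by one vector $\psi$, which may be normalized so that, with $v=\Delta(t_*,s')\psi$,
\begin{equation}\label{eq:pole}
X(t):=\Delta(t,s')T(t,s')^{-1}=\frac{v\otimes v}{t-t_*}+O(1),\quad t\to t_*.
\end{equation}
Moreover, $(v,\phi)\neq0$.
\end{lemma}
\begin{proof}
Let $\mathcal N(s)$ be the space of pairs $(\xi,b)\in L^2(U)\times\C$ with $T(s)\xi=b\phi$. By \eqref{eq:div}, every such $\xi=b\phi-M\Delta\xi$ is an $\omega^s$-harmonic field on $U$. If $\psi\in\ker T(s)$, then $M\Delta\psi=-\psi$, and the symmetry of $M$ shows that $\Delta\psi$ annihilates the range of $T(s)$ in the bilinear pairing.

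Let $l\neq j$, and fix all coordinates of $s$ other than $s_j$ and $s_l$. For almost every such choice, the set of $(s_j,s_l)$ at which $T$ is not invertible is locally the zero set of a non-trivial real analytic function. It is therefore a countable union of points and analytic arcs. After subdivision, $\dim\ker T$ and $\dim\mathcal N$ are constant on each arc, and each arc either lies in a line $s_l={\rm const}$ or is the graph of an analytic function of $s_l$. The points and the arcs of the first kind involve only countably many values of $s_l$, which we discard.

Consider a point on one of the graphs, and suppose that there $T\psi=0$ and $T\xi=b\phi$, with $b=0$ or $b=1$. As the two dimensions are constant, $\xi$ extends differentiably along the arc as a solution of the same equation. Differentiation gives $M\dot\Delta\xi+T\dot\xi=0$, and pairing with $\Delta\psi$ gives $(\psi,\dot\Delta\xi)=0$. In other words,
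\begin{equation}\label{eq:prop}
[\psi,\xi]_l=c_l\,[\psi,\xi]_j,
\end{equation}
where the brackets belong to $\omega^s$ and the real number $c_l$ does not depend on $\psi$ or $\xi$. By Fubini's theorem, for almost every $s'$ this holds at every resonance and for all $l$.

By \eqref{eq:prop} and Lemma \ref{lem:total}, $[\psi,\psi]_j\neq0$ for every non-zero $\psi\in\ker T$. A complex quadratic form in two or more variables has a non-trivial zero, so the kernel is one-dimensional. Normalize $\psi$ by $[\psi,\psi]_j=-1$. Then $v\neq0$, the range of $T$ is the annihilator of $v$, and $(v,(\partial_tT)\psi)=1$. It follows that $T(t,s')^{-1}=(t-t_*)^{-1}\psi\otimes v+O(1)$, which gives \eqref{eq:pole}.

Suppose that $(v,\phi)=0$. Then $T\xi=\phi$ has a solution, and by adding a multiple of $\psi$ we may arrange that $[\psi,\xi]_j=0$. By \eqref{eq:prop} all the numbers $[\psi,\xi]_l$ vanish, while all the numbers $[\psi,\psi]_l$ are real. Lemma \ref{lem:total} gives $\xi^+=\xi^-=0$, and hence $\phi=0$, a contradiction.
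\end{proof}

On the event $\mathcal O$ we select one resonance $t_*$ measurably, and $v$ will from now on denote the corresponding vector in \eqref{eq:pole}.

\section{Bounds for the resolvent}\label{sec:bounds}
The norm of $\Phi_g(E+i\eta)$ may tend to infinity as $\eta\downarrow0$, at a rate that we do not know. We show that there is nevertheless a single non-random scale which governs both $\Phi_g$ and the resonant state $\Phi_ev$. A related tightness property on trees is an ingredient of \cite{AW13}. Here it will come from subharmonicity and the non-amenability of $G$.

Call a function $h(\omega,x)$, $x\in\D$, {\it invariant} if $h(g\omega,gx)=h(\omega,x)$. It is determined by its values for $x\in Q$. Let $\widetilde\PP$ be the probability measure on the pairs $(\omega,x)$, $x\in Q$, which is proportional to $\PP(d\omega)m_\omega(dx)$. Fix $L$ so large that the union of $Q$ and its adjacent tiles always has $d_\omega$-diameter at most $L/2$. Let $\Pi h(\omega,x)$ be the $m_\omega$-mean of $h(\omega,\cdot)$ over the $d_\omega$-disk of radius $L$ about $x$. All these disks have the same area, and $\PP(d\omega)m_\omega(dx)$ is $G$-invariant. Therefore $\Pi$ is a self-adjoint Markov operator on the space $L^2(\widetilde\PP)$ of invariant functions.

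\begin{lemma}\label{lem:gap}
There is a $\gamma>0$ such that $\langle(I-\Pi)h,h\rangle\geq\gamma\varepsilon\|h\|^2$ whenever $h\in L^2(\widetilde\PP)$ vanishes on a set of measure at least $\varepsilon$.
\end{lemma}
\begin{proof}
The left hand side is a constant multiple of
\begin{equation*}
\EE\int_Q\int_{d_\omega(x,y)<L}|h(\omega,x)-h(\omega,y)|^2\,dm_\omega(y)\,dm_\omega(x).
\end{equation*}
If $h_Q(\omega)$ denotes the mean of $h$ over $Q$, this dominates a multiple of
\begin{equation*}
\EE\int_Q|h-h_Q|^2\,dm_\omega+\sum_g\EE|h_Q(\omega)-h_Q(g^{-1}\omega)|^2,
\end{equation*}
where $g$ runs through the side pairings of $Q$. These generate $G$. The representation of $G$ on $L^2(\PP)\ominus\C$ is a multiple of the regular representation, as one sees from a product basis, and $G$ is not amenable. Hence the sum is at least $c\Var h_Q$; cf. \cite{KT}. We conclude that $\langle(I-\Pi)h,h\rangle\geq\gamma\Var h$. By the Cauchy-Schwarz inequality, $\Var h\geq\varepsilon\|h\|^2$.
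\end{proof}

For $\im z>0$ and $S\subset\D$ define
\begin{equation*}
\kappa_S(x)=\sum_n\left|J(H-\bar z)^{-1}P\chi_Se_n\right|_\omega^2(x),\qquad\kappa=\kappa_\D,
\end{equation*}
where $(e_n)$ is an orthonormal basis of $L^2$. This quantity is additive in $S$, and it is unchanged when $(\omega,S,x)$ is replaced by $(g\omega,gS,gx)$. In particular $\kappa$ is invariant, and $0<\kappa\leq C(\im z)^{-2}$. By \eqref{eq:length}, $\kappa_S/(1-|\zeta|^2)^2$ is a sum of squared moduli of holomorphic functions of $\zeta$, so that its logarithm is subharmonic. The same is true after a M\"obius change of the coordinate $\zeta$, whence
\begin{equation}\label{eq:submean}
\log\kappa\leq\Pi\log\kappa+c_0
\end{equation}
with $c_0$ depending only on $L$. Choose the number $a=a(z)>0$ so that $a^2$ is a median of $\kappa$ with respect to $\widetilde\PP$.

A family of random variables $Y_z\geq0$ will be called {\it tight} if $\sup_z\PP(Y_z>r)\to0$ as $r\to\infty$. A {\it cap} is the intersection of $\D$ with an open disk centered on $\partial\D$.

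\begin{lemma}\label{lem:tight}
Let $D\Subset\D$ and let $S$ be a cap. Then the families
\begin{equation*}
a^{-2}\sup_D\kappa,\qquad a^{-1}\|\Phi_e\|_2,\qquad a^2\big/\sup_Q\kappa_S
\end{equation*}
are tight.
\end{lemma}
\begin{proof}
Suppose that $\widetilde\PP(\kappa\leq r)\geq\varepsilon$. By \eqref{eq:submean} the bounded function $h=\log^+(\kappa/r)$ satisfies $h\leq\Pi h+c_0$. Multiplying by $h$ and applying Lemma \ref{lem:gap}, we obtain
\begin{equation}\label{eq:quantile}
\|\log^+(\kappa/r)\|_{L^2(\widetilde\PP)}\leq\frac{c_0}{\gamma\varepsilon}.
\end{equation}
Take first $r=a^2$ and $\varepsilon=1/2$. Using $h\leq\Pi h+c_0$ once more, we see that $\EE\sup_D\log^+(\kappa/a^2)$ is bounded. This proves the first assertion. The second follows, because $\|\Phi_e\|_2^2\leq\Lambda\int_U\kappa\,dm_\omega$.

Take next $r=\delta a^2$ with $\delta<1$. If $\widetilde\PP(\kappa\leq\delta a^2)\geq\varepsilon$, then \eqref{eq:quantile} gives $\log(1/\delta)\leq\sqrt2c_0/(\gamma\varepsilon)$. Hence $\widetilde\PP(\kappa\leq\delta a^2)\to0$ as $\delta\to0$, uniformly in $z$, and so $a^2/\int_Q\kappa\,dm_\omega$ is tight.

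It remains to replace $\D$ by $S$. Given $N$, there are $g_1,\ldots,g_N\in G$ such that the sets $\D\setminus g_iS$ are pairwise disjoint. For this one takes high powers of hyperbolic elements whose repelling fixed points lie in the open boundary arc of $S$ and whose attracting fixed points are distinct. By additivity, the inequality
\begin{equation*}
\int_Q\kappa_{g_iS}\,dm_\omega\geq\frac12\int_Q\kappa\,dm_\omega
\end{equation*}
fails for at most one $i$. For each $z$ there is thus a non-random $i$ for which it holds with probability at least $1-1/N$. The two constants theorem, applied in the coordinate $\zeta$, gives
\begin{equation*}
\sup_Q\kappa_{g_iS}\leq C_N\Big(\sup_{g_iQ}\kappa_{g_iS}\Big)^{\vartheta}\Big(\sup_{D_N}\kappa\Big)^{1-\vartheta},
\end{equation*}
where $C_N$, $\vartheta\in(0,1)$ and $D_N\Subset\D$ do not depend on $\omega$ or $z$. Together with what has been proved, this provides a $\delta_N>0$, independent of $z$, such that $\sup_{g_iQ}\kappa_{g_iS}\geq\delta_Na^2$ with probability at least $1-2/N$. By covariance this supremum has the same law as $\sup_Q\kappa_S$.
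\end{proof}

\begin{lemma}\label{lem:spread}
Fix $j$, a regular $E$ and a cap $S$. Then the family
\begin{equation*}
1_{\mathcal O}\,a(z)\big/\|\chi_S\Phi_e(z)v\|,\qquad z=E+i\eta,\quad\eta>0,
\end{equation*}
is tight.
\end{lemma}
\begin{proof}
Let $D$ be an open disk with $U\Subset D\Subset\D$. By Lemma \ref{lem:tight} it suffices to argue on the event
\begin{equation}\label{eq:event}
\sup_D\kappa\leq r^2a^2,\qquad\sup_Q\kappa_S\geq2r^{-2}a^2,
\end{equation}
for a fixed large $r$. This event depends only on $\omega$ and $z$. The number $\kappa_S(x)$ is the squared Hilbert-Schmidt norm of a map from $L^2(S)$ into $\C^2$. On \eqref{eq:event} there is therefore a unit vector $h\in L^2(S)$, independent of $s'$, such that the $\omega$-harmonic field $\phi=a^{-1}\overline{J(H-\bar z)^{-1}Ph}$ satisfies
\begin{equation*}
\sup_D|\phi|_\omega\leq r,\qquad\sup_Q|\phi|_\omega\geq r^{-1}.
\end{equation*}
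We have $\|\chi_S\Phi_ev\|\geq|\langle\Phi_ev,h\rangle|=a|(v,\phi)|$.

Fix $\omega$. By Montel's theorem, the harmonic fields on $D$ obeying these two bounds form a compact subset of $L^2(U)$ which does not contain $0$. If $\phi_n\to\phi$ in this set and $\delta_n\to0$, then Lemma \ref{lem:generic}, applied to $\phi$, shows that
\begin{equation*}
\PP\left(\mathcal O,\ |(v,\phi_n)|<\delta_n\mid\omega\right)\to0.
\end{equation*}
Consequently, for any sequences $\eta_n>0$ and $\delta_n\to0$, the conditional probability that $\mathcal O$ and \eqref{eq:event} hold while $\|\chi_S\Phi_ev\|<\delta_na$ tends to zero for almost every $\omega$. The lemma follows by dominated convergence.
\end{proof}

\section{Absolute continuity for random quasicircles}\label{sec:ac}
Given $\omega$, let $x_0,x_1,\ldots$ be the random walk in $\D$ with transition operator $\Pi$, where $x_0$ is distributed according to normalized $m_\omega$ on $Q$. We take it to be independent of $s$. Define $Y_n\in G$ by $x_n\in Y_nQ$.

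\begin{lemma}\label{lem:walk}
Let $r_g=1-|F_\omega(g0)|$. Then $r_{Y_n}\geq e^{-C(n+1)}$ and
\begin{equation}\label{eq:green}
\sum_{n\geq0}\PP(Y_n=g\mid\omega)\leq Cr_g.
\end{equation}
There is also a $\theta<1$ with the following property. Let $\mathcal D$ be any set of configurations with $\PP(\mathcal D)\geq1/2$, and call $g$ good if $g^{-1}\omega\in\mathcal D$. Then
\begin{equation}\label{eq:hit}
\PP(\text{none of }Y_n,\ldots,Y_{n+l}\text{ is good})\leq C\theta^l,\qquad n,l\geq0.
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds because the steps have length at most $L$. Let $\mathsf G$ be the Green function of $\D$, in the coordinate $\zeta$, with pole at $F(g0)$. Then $\mathsf G-\Pi\mathsf G$ is non-negative, and it is at least $c$ on $gQ$. Summing along the walk, we find that the left hand side of \eqref{eq:green} is at most $C\EE(\mathsf G(x_0)\mid\omega)\leq Cr_g$.

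The characteristic function $\chi$ of the union of the tiles that are not good is invariant, and it vanishes on a set of $\widetilde\PP$-measure at least $c$. Since $\Pi$ is self-adjoint and preserves positivity, Lemma \ref{lem:gap} gives $\|\chi\Pi\chi\|\leq\theta<1$. This implies \eqref{eq:hit}, the law of $(\omega,x_0)$ being comparable to $\widetilde\PP$.
\end{proof}

With this $\theta$, put
\begin{equation*}
\ell_n=\log\left(1+\|M_{Y_ne}(E+i0)\|\right),\qquad q_n(E)=\sum_{l\geq0}\theta^{l/2}\left(\EE\ell_{n+l}^2\right)^{1/2}.
\end{equation*}
The walk does not depend on $E$, so \eqref{eq:weak} shows that $\int_{1/\Lambda}^\Lambda q_n\,dE\leq C$. By Fatou's lemma,
\begin{equation}\label{eq:q}
\liminf_{n\to\infty}q_n(E)<\infty
\end{equation}
for almost every $E\in[\Lambda^{-1},\Lambda]$.

In the next three lemmas we suppose that $j$ and a regular $E$ satisfying \eqref{eq:q} are given, and that $\PP(\mathcal O)>0$. We shall arrive at a contradiction. Write $M_{gg'}$ for $M_{gg'}(E+i0)$, and define on $\mathcal O$ the {\it tunneling amplitudes}
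\begin{equation*}
b_g=\frac{\|M_{ge}v\|}{1+\|M_{ge}\|}\leq\|v\|.
\end{equation*}

\begin{lemma}\label{lem:minorant}
Almost surely on $\mathcal O$ there is a function $u\not\equiv-\infty$ on $\D$, subharmonic in the coordinate $\zeta$, such that $e^u\leq\|M_{ge}v\|/r_g$ on $gQ$ for every $g\in G$.
\end{lemma}
\begin{proof}
The fields $M_{ge}v$ are the restrictions of a single gradient $\Psi$ on $\D$, and $\operatorname{div}(A_\omega\Psi-v)=0$ by \eqref{eq:div}. On $U$ we have $\Psi=-\psi$, so that $v=-\Delta(t_*,s')\Psi$. Thus $\Psi$ is a non-zero harmonic field on $\D$ for the resonant configuration, and it vanishes on no open set. In particular $M_{ge}v\neq0$ for every $g$.

Outside $Q$ the field $\Psi$ is $\omega$-harmonic. Hence $\Psi=\nabla(h\circ F_\omega)$, with $h$ harmonic in an annulus $r'<|\zeta|<1$. Let $f$ be one of the holomorphic functions $\partial h$ and $\overline{\bar\partial h}$ which is not identically zero. Choose $r\in(r',1)$ such that $f$ has no zeros on $|\zeta|=r$. Set
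$$u=\log|f|+N\log(|\zeta|/r),\qquad r\leq|\zeta|<1,$$
and extend $u$ harmonically to $|\zeta|<r$. For large $N$ the radial derivative jumps upwards across the circle, and $u$ is subharmonic. For all but finitely many $g$, the mean value inequality gives $r_g|f|\leq C\|\Psi\|_{L^2(gU)}$ on $gQ$. It only remains to subtract a constant from $u$.
\end{proof}

Fix three caps $S_1,S_2,S_3$ with disjoint closures, and let $z=E+i\eta$. For $0<\delta<1$ let $\mathcal C_\eta\subset\mathcal O$ be the event that the following conditions hold.
\begin{enumerate}
\item[(a)] $\|v\|\leq1/\delta$. If $0<|t-t_*|\leq\delta$, then $t\in(-1,1)$, $\varrho_j(t)\geq\delta$, $T(t,s')$ is invertible, and the remainder in \eqref{eq:pole} has norm at most $1/\delta$.
\item[(b)] The $m_\omega$-mean of $u$ over $Q$ is at least $-1/\delta$.
\item[(c)] $\|\Phi_e(z)\|_2\leq a/\delta$, and $\|\chi_{S_i}\Phi_e(z)v\|\geq\delta a$ for $i=1,2,3$.
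\end{enumerate}
Almost surely on $\mathcal O$, conditions (a) and (b) hold for all sufficiently small $\delta$. By Lemmas \ref{lem:tight} and \ref{lem:spread} we may thus fix $\delta$ so that, for every $\eta>0$,
\begin{equation*}
\PP(\mathcal C_\eta)\geq\delta,\qquad\PP\left(\|\Phi_e(z)\|_2\leq a/\delta\right)\geq1/2.
\end{equation*}
Call $g$ {\it good} if $\|\Phi_g(z)\|_2\leq a/\delta$. By covariance, \eqref{eq:hit} applies. Observe that $\mathcal C_\eta$, $b_g$ and the set of good sites depend on $(\omega,s')$ but not on $t$. For a finite set $\mathcal F\subset G$ let
\begin{equation*}
\mathcal T_\eta(\mathcal F)=\sum_{g\in\mathcal F}\EE\left[b_g\,;\ \mathcal C_\eta,\ g\text{ good}\right].
\end{equation*}
Constants may now depend on $E$ and $\delta$, but not on $\eta$, $n$ or $\mathcal F$.

The upper bound for $\mathcal T_\eta$ expresses that a field can be dominated by a resonance at only boundedly many sites. We locate these sites by the familiar device that three separated points determine a center, see for example \cite{Ada}, and count them by mass transport \cite{BLPS}.

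\begin{lemma}\label{lem:upper}
There is a constant $C$ such that $\limsup_{\eta\downarrow0}\mathcal T_\eta(\mathcal F)\leq C$ for every finite $\mathcal F\subset G$.
\end{lemma}
\begin{proof}
Consider the probability measures $\beta_g(S)=\|\chi_S\Phi_g(z)\|_2^2/\|\Phi_g(z)\|_2^2$ on $\D$, and put $\pi_g(\omega)=\prod_{i=1}^3\beta_g(S_i)$. We claim that
\begin{equation}\label{eq:transport}
\sum_{g\in G}\EE\pi_g=\EE\sum_{g\in G}\prod_{i=1}^3\beta_e(g^{-1}S_i)\leq C.
\end{equation}
The equality follows from covariance. For the inequality it is enough that, for any three points $y_i\in\D$, there are at most $C$ elements $g$ with $gy_i\in S_i$, $i=1,2,3$. In the ordinary hyperbolic metric, a geodesic segment joining two different caps passes within a fixed distance of $0$. For each such $g$, the point $g^{-1}0$ is therefore within this distance of all three sides of the triangle $y_1y_2y_3$. The points with this property form a set of bounded diameter, and \eqref{eq:transport} follows.

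We now estimate $\EE\pi_g=\EE\pi_g(\omega^s)$ from below. Since $T(s)$ is almost surely invertible,
\begin{equation*}
\epsilon_{g,\eta}=\left\|\Delta(s)(I+M(z)\Delta(s))^{-1}M_{eg}(z)-X(t)M_{eg}\right\|\to0,\quad\eta\downarrow0,
\end{equation*}
almost surely. Suppose that $\mathcal C_\eta$ holds, that $g$ is good, that $\epsilon_{g,\eta}\leq1$, and that
\begin{equation}\label{eq:window}
0<|t-t_*|\leq\delta^3b_g/4.
\end{equation}
Then $|t-t_*|\leq\delta$. Since $M_{ge}$ is the transpose of $M_{eg}$, formulae \eqref{eq:krein} and \eqref{eq:pole} show that the operator $\Phi_g$ of the configuration $\omega^s$ is
\begin{equation*}
\Phi_g^s=-\frac{(\Phi_ev)\otimes(M_{ge}v)}{t-t_*}+\mathcal E,\qquad\|\mathcal E\|_2\leq\frac a\delta+\frac a\delta\left(\frac{\|M_{ge}\|}{\delta}+1\right).
\end{equation*}
Let $\lambda=\|M_{ge}v\|/|t-t_*|$. By \eqref{eq:window}, $\lambda\geq4\delta^{-3}(1+\|M_{ge}\|)$, and thus $\|\mathcal E\|_2\leq\delta a\lambda/2$. From (a) and (c) we obtain
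\begin{equation*}
\|\chi_{S_i}\Phi_g^s\|_2\geq\delta a\lambda/2,\qquad\|\Phi_g^s\|_2\leq2\delta^{-2}a\lambda.
\end{equation*}
Hence $\pi_g(\omega^s)\geq(\delta^3/4)^6$. Given $(\omega,s')\in\mathcal C_\eta$, the probability of \eqref{eq:window} is at least $\delta^4b_g/2$. It follows that
\begin{equation*}
\EE\left[b_g\,;\ \mathcal C_\eta,\ g\text{ good}\right]\leq C\,\EE\pi_g+C\,\PP(\epsilon_{g,\eta}>1).
\end{equation*}
Sum over $g\in\mathcal F$, apply \eqref{eq:transport}, and let $\eta\downarrow0$.
\end{proof}

The lower bound is essentially Jensen's inequality for $u$. As only the good sites may be counted, we apply it along the walk stopped at a good site, in place of a circle.

\begin{lemma}\label{lem:lower}
For every $N$ there is a finite set $\mathcal F\subset G$ such that $\mathcal T_\eta(\mathcal F)\geq N$ for all $\eta>0$.
\end{lemma}
\begin{proof}
Let $\EE'$ denote expectation conditioned on $\mathcal C_\eta$, so that $\EE'\leq\delta^{-1}\EE$ on non-negative variables. For $n\geq1$ let $\sigma$ be the first time $i\in[n,2n]$ at which $Y_i$ is good, and let $\sigma=2n$ if there is no such time. By \eqref{eq:hit}, $\PP(\sigma=n+l)\leq C\theta^l$. The Cauchy-Schwarz inequality then gives $\EE'\ell_\sigma\leq Cq_n(E)$.

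Given $(\omega,s')$, the sequence $u(x_i)$ is a submartingale and $\sigma$ is a bounded stopping time. By (b) and Lemma \ref{lem:minorant},
\begin{equation*}
-\frac1\delta\leq\EE'u(x_\sigma)\leq\EE'\log\frac{b_{Y_\sigma}}{r_{Y_\sigma}}+Cq_n(E).
\end{equation*}
Let $Z=b_{Y_\sigma}/r_{Y_\sigma}$ if $Y_\sigma$ is good, and let $Z=0$ otherwise. The second case has probability at most $C\theta^n$, and in either case $b_{Y_\sigma}/r_{Y_\sigma}\leq e^{Cn}$ on $\mathcal C_\eta$. Therefore
\begin{equation*}
\log\EE'(Z+e^{-n})\geq\EE'\log(Z+e^{-n})\geq-\frac1\delta-Cq_n(E)-Cn\theta^n.
\end{equation*}
In view of \eqref{eq:q}, there are a $c>0$ and an infinite set of integers $n$, both independent of $\eta$, for which $\EE'Z\geq c$. For these $n$,
\begin{equation*}
\sum_{i=n}^{2n}\EE\left[\frac{b_{Y_i}}{r_{Y_i}}\,;\ \mathcal C_\eta,\ Y_i\text{ good}\right]\geq c\delta.
\end{equation*}
Add $N'$ of these inequalities, corresponding to disjoint intervals $[n,2n]$. Up to the last time involved, $Y_i$ stays in a non-random finite set $\mathcal F$. By \eqref{eq:green}, the sum of the left hand sides is at most $C\mathcal T_\eta(\mathcal F)$. Thus $\mathcal T_\eta(\mathcal F)\geq c\delta N'/C$, and $N'$ is arbitrary.
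\end{proof}

The last two lemmas are incompatible, and this yields our main result.

\begin{theorem}\label{thm:main}
Almost surely, the spectrum of $K_\omega$ is purely absolutely continuous. It coincides almost surely with a non-random subset of $[-k,k]$, symmetric about the origin. If $\nu_0=0$, this set is an interval $[-\rho,\rho]$ with $\rho>0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $\PP(\mathcal O(E,j))=0$ for every $j$ and almost every $E\in[\Lambda^{-1},\Lambda]$. Proposition \ref{prop:reduce} shows that $H_\omega$ almost surely has no singular spectrum. By Proposition \ref{prop:H} the same is true of $K_\omega$.

Give the configurations with coordinates in $[-1,1]$ the product topology. The operator of multiplication by $A_\omega$ is strongly continuous in $\omega$. By uniform ellipticity so are $R_0$, $J=I-R_0A$ and $H_\omega$. Almost every $\omega$ has a dense $G$-orbit, along which the operators $H_{g\omega}$ are unitarily equivalent. The spectrum of a strong limit of these self-adjoint operators is contained in their common spectrum. Hence, for such an $\omega$, the spectrum of $K_\omega$ is the union of the spectra of $K_{\omega'}$ over all configurations $\omega'$. By Proposition \ref{prop:H} it is symmetric and contained in $[-k,k]$.

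If $\nu_0=0$, then $H_{t\omega}$ is norm continuous in $t\in[0,1]$, and $H_0=I$. The numbers $\pm\|K_{t\omega}\|$ belong to the above union, and they fill the interval $[-\rho,\rho]$, where $\rho=\|K_\omega\|$. Finally $\rho>0$, since $K_\omega$ has no eigenvalues.
\end{proof}

\begin{corollary}
Almost surely there is no $\epsilon\in\C$ for which the equation
$$\operatorname{div}\left((\epsilon\chi_{\Omega}+\chi_{\Omega_e})\nabla u\right)=0,\qquad\Omega=w_\omega(\D),$$
has a non-constant solution $u\in\mathfrak S$. Moreover, for every $u\in\mathfrak S$ the energy of $e^{itK_\omega}u$ in any compact set disjoint from $\Gamma_\omega$ tends to zero as $|t|\to\infty$.
\end{corollary}
\begin{proof}
A solution satisfies $(1-\epsilon)Ku=-(1+\epsilon)u$, and $K$ has no eigenvalues. By absolute continuity $e^{itK}u\to0$ weakly, and restriction of the gradient to a compact set disjoint from $\Gamma$ is a compact operator on $\mathfrak S$.
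\end{proof}

\begin{remark}\label{rem:rough} \rm
The continuous spectrum is not produced by isolated corners, for almost surely no subarc of $\Gamma_\omega$ is of class $C^1$. By independence, for every arc $I\subset\partial\D$ and every configuration $\omega'$ there are $g_n\in G$ such that $g_n0$ tends to an interior point of $I$ and $g_n^{-1}\omega\to\omega'$. If $w_\omega(I)$ were of class $C^1$, the hyperbolic norm of the Schwarzian derivative of $w_\omega$ would tend to zero on approaching this point from the exterior \cite[Chapter 11]{Pom}. Passing to the limit in $w_\omega\circ g_n$, we would find that every $\Gamma_{\omega'}$ is a circle. Then $K_\omega=0$, contrary to the theorem.
\end{remark}

Randomness is used in an essential way in Sections \ref{sec:res} and \ref{sec:ac}, and the proof says nothing about an individual self-similar curve. Since the $\nu_j$, $j\geq1$, may be as small as we please, the theorem does show that the limit set of any quasi-Fuchsian deformation of $G$ is a limit, in the Teichm\"uller metric, of quasicircles with purely absolutely continuous spectrum. We conjecture that the non-circular limit sets themselves, as well as the von Koch snowflake, have no singular continuous spectrum.

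\begin{thebibliography}{99}
\bibitem{Ada} S. Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}, Topology \textbf{33} (1994), 785--798.
\bibitem{Ahl} L. V. Ahlfors, \emph{Remarks on the Neumann-Poincar\'e integral equation}, Pacific J. Math. \textbf{2} (1952), 271--280.
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. \textbf{163} (2006), 343--413.
\bibitem{AW13} M. Aizenman and S. Warzel, \emph{Resonant delocalization for random Schr\"odinger operators on tree graphs}, J. Eur. Math. Soc. \textbf{15} (2013), 1167--1222.
\bibitem{AW16} M. Aizenman and S. Warzel, \emph{Boosted Simon-Wolff spectral criterion and resonant delocalization}, Comm. Pure Appl. Math. \textbf{69} (2016), 2195--2218.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
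\bibitem{ARST} K. Astala, S. Rohde, E. Saksman and T. Tao, \emph{Homogenization of iterated singular integrals with applications to random quasiconformal maps}, arXiv:2006.11602.
\bibitem{BO} S. Becker and I. Oltman, \emph{Disorder on the hyperbolic square lattice I: Anderson delocalization and absolutely continuous spectrum}, arXiv:2609.20798.
\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.
\bibitem{BZ} E. Bonnetier and H. Zhang, \emph{Characterization of the essential spectrum of the Neumann-Poincar\'e operator in 2D domains with corner via Weyl sequences}, Rev. Mat. Iberoam. \textbf{35} (2019), 925--948.
\bibitem{CHPV} S. N. Chandler-Wilde, R. Hagger, K.-M. Perfekt and J. A. Virtanen, \emph{On the spectrum of the double-layer operator on locally-dilation-invariant Lipschitz domains}, Numer. Math. \textbf{153} (2023), 635--699.
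\bibitem{CHRT} G. Claret, M. Hinz, A. Rozanova-Pierrat and A. Teplyaev, \emph{Layer potential operators for transmission problems on extension domains}, arXiv:2403.11601.
\bibitem{IM} O. Ivrii and V. Markovi\'c, \emph{Homogenization of random quasiconformal mappings and random Delauney triangulations}, arXiv:1905.07932.
\bibitem{Jung} Y. Jung, \emph{Local spectral transfer for the Neumann-Poincar\'e operator}, arXiv:2612.50615.
\bibitem{KLY} H. Kang, M. Lim and S. Yu, \emph{Spectral resolution of the Neumann-Poincar\'e operator on intersecting disks and analysis of plasmon resonance}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 83--115.
\bibitem{KT} A. S. Kechris and T. Tsankov, \emph{Amenable actions and almost invariant sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 687--697.
\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.
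\bibitem{LS} W. Li and S. P. Shipman, \emph{Embedded eigenvalues for the Neumann-Poincar\'e operator}, J. Integral Equations Appl. \textbf{31} (2019), 505--534.
\bibitem{LT} C. Liaw and S. Treil, \emph{Matrix measures and finite rank perturbations of self-adjoint operators}, J. Spectr. Theory \textbf{10} (2020), 1173--1210.
\bibitem{Per} K.-M. Perfekt, \emph{Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum}, J. Math. Pures Appl. \textbf{145} (2021), 130--162.
\bibitem{PP14} K.-M. Perfekt and M. Putinar, \emph{Spectral bounds for the Neumann-Poincar\'e operator on planar domains with corners}, J. Anal. Math. \textbf{124} (2014), 39--57.
\bibitem{PP17} K.-M. Perfekt and M. Putinar, \emph{The essential spectrum of the Neumann-Poincar\'e operator on a domain with corners}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1019--1033.
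\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{Ruiz} M. Ruiz, \emph{A block-Toeplitz approach to the spectrum of the Neumann-Poincar\'e operator on self-similar chains}, arXiv:2608.30991.
\bibitem{Sch} M. Schiffer, \emph{The Fredholm eigen values of plane domains}, Pacific J. Math. \textbf{7} (1957), 1187--1225.
\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.
\bibitem{SFB} M. I. Stockman, S. V. Faleev and D. J. Bergman, \emph{Localization versus delocalization of surface plasmons in nanosystems: can one state have both characteristics?}, Phys. Rev. Lett. \textbf{87} (2001), 167401.
\bibitem{Tsai} D. P. Tsai et al., \emph{Photon scanning tunneling microscopy images of optical excitations of fractal metal colloid clusters}, Phys. Rev. Lett. \textbf{72} (1994), 4149--4152.
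\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical scattering theory: general theory}, American Mathematical Society, 1992.
\end{thebibliography}

\end{document}
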